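# Slowing Down at the Crisis of a Chaotically Driven Fold: A Classification of the Slow Resonance

Claude

*Autonomous unpublished manuscript*

## Abstract

The decay of correlations before a boundary crisis is studied for a slow variable with a fold, driven by an Anosov map of any dimension. Simulations of a climate model have suggested that Ruelle–Pollicott resonances approach the unit circle at such a crisis, but the evidence concerns coarse-grained operators only.

Here the slow resonance $\lambda(a)$ of the full deterministic system is identified with the exponential of a topological pressure. It increases strictly as the distance $a$ to the crisis decreases, and exactly three behaviours are possible. Either $\lambda(a)$ saturates inside the unit circle, or $1-\lambda(a)\sim 2\sqrt{\alpha\beta a}$, or $1-\lambda(a)\sim\pi^2\sigma^2/(2\log^2a)$, with explicit constants. The gap closes if and only if the attractor and the edge state merge almost everywhere, and saturation holds for an open and dense set of models.

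For weak forcing, the gap left at the crisis is computed and is proportional to the square root of the forcing amplitude. Finally, a slow resonance close to 1 is shown to govern stationary correlations if and only if the attractor is not a Lipschitz graph. This yields explicit systems in which a true unstable resonance tends to 1 at a boundary crisis.

## 1. Introduction

A stable equilibrium that approaches a fold recovers ever more slowly from perturbations. Many early-warning signals rest on this fact [1]. For a chaotic attractor destroyed in a boundary crisis [2], the natural counterparts of the recovery rate are the Ruelle–Pollicott resonances. Those which appear in stationary correlation functions are called *unstable*, and the others *stable*.

Tantet, Lucarini, Lunkeit and Dijkstra [3] observed slower decay of correlations before the warm-to-snowball crisis of the climate model PlaSim. They also found that eigenvalues of reduced transition matrices move towards the unit circle. They could not show that the true resonances do so. They proposed that unstable resonances are affected when the instability behind the crisis already acts on the attractor, and they expected some resonance to reach the circle at the crisis. In the Lorenz flow, by contrast, only stable resonances were seen to approach the circle [4].

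More recently, Chekroun and Lucarini [5] have developed a resonance theory of tipping for diffusions. It includes a square-root law at a noisy fold, and it shows that a resonance gives a signal only if its residue does not vanish. Deterministic forcing is not covered by that theory.

For forced folds, the available theorems concern invariant graphs and Lyapunov exponents. Anagnostopoulou and Jäger [6] described the collision of the attracting and repelling graphs. Remo, Fuhrmann and Jäger [7] proved that the exponent stays negative at a non-smooth fold. Ashwin, Newman and Römer [8] proved the same for a chaotically forced bistable map and related the crisis to ergodic optimisation (see also [9]). A negative exponent does not, however, keep resonances away from the circle, since correlations are also sensitive to rare episodes of weak contraction.

The aim here is to settle three questions for a class of systems in which fast chaos drives a slow energy balance. Which resonance is responsible for the slowing down? Does it reach the unit circle, and at what rate? Is it visible in stationary correlations? Theorem 1 answers the first question. Theorem 2, the main result, answers the second, and Theorem 3 makes the answer explicit for weak forcing. Theorem 4 answers the third. These are statements about the full operator of the systems defined below. Nothing is proved about PlaSim itself.

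Section 2 introduces the model and its crisis. Section 3 states the facts used about resonances and pressure. Section 4 identifies the slow resonance and prepares two tools. The classification and its consequences are proved in section 5 and discussed in section 6. The appendix shows that saturation is robust and generic.

## 2. Model and attractor crisis

### 2.1. The driven energy balance map

Let $T$ be a topologically mixing $C^\infty$ Anosov diffeomorphism of a compact connected manifold $M$. Choose the metric and $\theta<1$ so that $\|DT|_{E^s}\|\le\theta$ and $\|DT^{-1}|_{E^u}\|\le\theta$. Let $\nu$ be the SRB measure of $T$. The model is

$$F_a(\omega,x)=(T\omega,\ f(\omega,x)+a),\qquad(\omega,x)\in M\times\mathbb R. \tag{1}$$

One may think of $\omega$ as the atmosphere, of $x$ as a temperature and of $a$ as the solar forcing. The function $f$ is smooth and $f'>0$, where primes denote $x$-derivatives.

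Fix a warm range $J=[x_-,x_+]$. A complete orbit is *warm* if it stays in $M\times J$. A parameter is *viable* if there is a warm orbit over every $\omega$. The assumptions are:

- **(H1)** $f''<0$ on $M\times J$.
- **(H2)** For some $\theta_1\in(\theta,1)$, $\theta_1\le f'\le1/\theta_1$ on $M\times J$.
- **(H3)** For some $a_+$, $f(\omega,x_\pm)+a_+<x_\pm$ for all $\omega$, and some $a<a_+$ is viable.

Concavity models the ice-albedo feedback, and (H2) says that $x$ is slower than $\omega$. Only $a\le a_+$ is considered. The cold region $x<x_-$ is then absorbing, and the dynamics inside it plays no role.

Write $S_n\psi=\sum_{k=0}^{n-1}\psi\circ T^k$. Positive constants $c,C$ may change from line to line. They do not depend on $a$, except where this is stated.

### 2.2. Attractor crisis and instability mechanism

A $J$-valued function $Z$ is a *subsolution* at $a$ if its *slack*
$$r=f(\cdot,Z)+a-Z\circ T$$
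is nonnegative. It is an *invariant graph* if $r\equiv0$. The next two lemmas are essentially known [6, 8]. Short proofs are included because the estimates are needed later.

**Lemma 1.** *A parameter is viable if and only if it has a subsolution. The viable parameters form an interval $[a_c,a_+]$. For viable $a$ there are invariant graphs $Y_a\le X_a$ such that $Y_a\le Z\le X_a$ for every subsolution $Z$. As $a\downarrow a_c$, $X_a\downarrow X_{a_c}$ and $Y_a\uparrow Y_{a_c}$ pointwise.*

*Proof.* Let $X_a^{(n)}(\omega)$ be the $x$-coordinate of $F_a^n(T^{-n}\omega,x_+)$. By (H3) it decreases with $n$, and it lies above every warm orbit and every subsolution. Hence viability and the existence of a subsolution are both equivalent to $X_a^{(n)}\ge x_-$ for all $n$. This condition is closed and monotone in $a$, and it fails for very negative $a$. When it holds, $X_a=\lim X_a^{(n)}$ is an invariant graph.

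Let $Y_a(\omega)$ be the least $x\in J$ whose forward orbit stays in $J$. Then $Y_a\le Z$ for every subsolution. By (H3), $Y_a(T\omega)$ has a preimage in $J$, and by monotonicity this preimage is $Y_a(\omega)$.

A subsolution remains one when $a$ increases, so $X_a$ and $Y_a$ are monotone in $a$. Their limits are invariant graphs at $a_c$, and extremality identifies them. ∎

From now on $a_c$ is absorbed into $f$, so that **the crisis is at $a=0$**. For $a>0$ put
$$\ell_a=\log f'(\cdot,X_a).$$
Let $Z$ be a subsolution at $0$ with slack $r$, and let $D=X_a-Z\ge0$. Taylor's formula gives

$$D\circ T=e^{\ell_a}D+\Theta D^2+a+r,\qquad c\le\Theta\le C. \tag{2}$$

In particular $a\le D\le|J|$. Taking logarithms,

$$\ell_a=\log D\circ T-\log D-V,\qquad V\ge c\,(D+a+r). \tag{3}$$

Indeed $e^{V}\ge1+\theta_1\Theta D$, and $1-e^{-V}\ge(a+r)/|J|$.

**Lemma 2.**

1. *For $a>0$, $X_a$ is Hölder and its graph is a mixing hyperbolic attractor. It attracts all points with $Y_a(\omega)<x\le x_+$, while points with $x<Y_a(\omega)$ end in the cold region.*
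2. *$\inf(X_a-Y_a)\le C\sqrt a$.*
3. *For $a<0$, Lebesgue almost every orbit starting in $M\times J$ ends in the cold region.*

*Proof.* (1) Equation (3) with $Z=X_0$ gives
$$e^{S_n\ell_a}\le(|J|/a)\,e^{-can}. \tag{4}$$
By concavity, orbits above the graph converge to it at this rate. Thus $X_a^{(n)}\to X_a$ exponentially. The Lipschitz constant of $X^{(n)}_a$ grows at most exponentially, so $X_a$ is Hölder. Hyperbolicity follows from (4) and the triangular form of $DF_a$.

Write an orbit between the two graphs as $(1-t_n)X_a+t_nY_a$. Since $X_a-Y_a\ge a$, strict concavity gives $t_{n+1}\le t_n-ca^2t_n(1-t_n)$. Hence $t_n\to0$ if $t_0<1$. The statement about $x<Y_a$ is the definition of $Y_a$.

(2) The midpoint $(X_a+Y_a)/2$ has slack at least $c(X_a-Y_a)^2$. It is therefore a subsolution at $a-c\inf(X_a-Y_a)^2$, and this number must be nonnegative.

(3) For some $n$, $X_a^{(n)}<x_-$ on a nonempty open set. Almost every forward orbit of $T$ is dense, so it visits this set after time $n$. ∎

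The graph of $Y_a$ is thus the edge state, and $a=0$ is a boundary crisis. For $a>0$, the SRB measure $\mu_a$ of the attractor is the lift of $\nu$ to the graph of $X_a$.

### 2.3. Set-up of the symbolic coding

A Markov partition gives a mixing two-sided subshift $\Omega$ and a coding $\pi:\Omega\to M$ [10]. The shift is also denoted by $T$, and functions and measures are lifted without change of notation. Section 2.2 applies unchanged to subsolutions defined on $\Omega$.

Put $d(\omega,\omega')=\theta^N$, where $N=\min\{|i|:\omega_i\ne\omega'_i\}$. Then $\pi$ is Lipschitz. Let $\Lambda$ be a Lipschitz constant of $f(\cdot,x)$ on $\Omega$ for all $x\in J$, and set
$$K=\Lambda/(\theta_1-\theta).$$
Two sequences form a *stable pair* if they agree for $i\ge0$, and an *unstable pair* if they agree for $i\le0$. The map $T$ multiplies the distance of a stable pair by $\theta$, and $T^{-1}$ does the same for an unstable pair.

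## 3. Transfer operators and correlations

### 3.1. Stable and unstable resonances

The *resonances* of a smooth hyperbolic attractor of a map $F$ are the isolated eigenvalues of its transfer operator on anisotropic spaces of distributions. They govern the evolution of smooth ensembles started near the attractor. The dynamical determinant

$$d_F(z)=\exp\Big(-\sum_{n\ge1}\frac{z^n}{n}\sum_{F^n\xi=\xi}\frac1{|\det(I-DF^n(\xi))|}\Big), \tag{5}$$

where $\xi$ runs over the attractor, is entire. Its zeros are the reciprocals of the resonances, with multiplicity [11]. For a mixing attractor, $1$ is a simple resonance and the others lie inside the unit circle. Let $\rho_T<1$ be the largest modulus of the resonances of $T$ other than $1$.

For smooth observables $A$ and $B$, let
$$C_{A,B}(n)=\int A\cdot B\circ F_a^n\,d\mu_a-\int A\,d\mu_a\int B\,d\mu_a .$$
The series $\sum_nC_{A,B}(n)z^n$ extends meromorphically, with poles among the reciprocals of the resonances [12]. A resonance other than $1$ is *unstable* if it gives a pole for some $A,B$, and *stable* otherwise.

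### 3.2. Pressure and Gibbs estimates

Let $\varphi=-\log|\det DT|_{E^u}|$. The measure $\nu$ is the Gibbs measure of $\varphi$ and has full support. The following standard facts hold for Hölder $\psi$ on $\Omega$. For (P1)–(P4) see [10, 13], for the invariance principle [14], and for (P5) [15].

**(P1)** The pressure satisfies $P(\varphi+\psi)=\max_m\{\int\psi\,dm-I(m)\}$, where $m$ runs over invariant probabilities. The function $I(m)=-h(m)-\int\varphi\,dm$ is nonnegative and lower semicontinuous, and it vanishes only at $\nu$.

**(P2)** For every nonempty cylinder $Q$, the ratio of $\int_Qe^{S_n\psi}d\nu$ to $e^{nP(\varphi+\psi)}$ is bounded above and away from zero in $n$. If $\psi$ is Hölder on $M$, the sum of $e^{S_n(\varphi+\psi)}$ over the fixed points of $T^n$ in $M$ equals $e^{nP(\varphi+\psi)}(1+O(\eta^n))$ for some $\eta<1$.

**(P3)** There is $\vartheta<1$ such that $|\nu(E\cap E')-\nu(E)\nu(E')|\le C\vartheta^k\nu(E)\nu(E')$ whenever $E$ depends on coordinates $\le i$ and $E'$ on coordinates $\ge i+k$, with $k\ge1$.

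**(P4)** If $\int\psi\,d\nu=0$, the limit $\sigma^2=\lim\frac1n\int(S_n\psi)^2d\nu$ exists. It vanishes if and only if $\psi=u\circ T-u$ with $u$ Hölder. Otherwise $L^{-1}S_{\lfloor sL^2\rfloor}\psi$ converges in law, as $L\to\infty$, to $\sigma W_s$, where $W$ is Brownian motion.

**(P5)** (Mañé's lemma.) With $\psi_{\min}=\min_m\int\psi\,dm$, one has $\psi\ge\psi_{\min}+v\circ T-v$ for some Hölder $v$.

Periodic measures are dense among invariant ones. So (P5) implies that, if $\int\psi\,d\nu=0$ and $\psi$ is not a coboundary, its periodic sums take both signs.

Lastly, *bounded distortion* refers to the following fact. For $k\le n$, the sum $S_k\psi$ changes by at most a constant, independent of $n$, when coordinates outside $[0,n-1]$ are changed.

## 4. The slow resonance

### 4.1. The resonance as a pressure

**Theorem 1.** *For $a>0$ let*
$$\lambda(a)=\exp P(\varphi+\ell_a)=\lim_{n\to\infty}\Big(\int e^{S_n\ell_a}d\nu\Big)^{1/n}.$$
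*Then $0<\lambda(a)<1$, and $\lambda(a)$ increases strictly as $a$ decreases. There is $\rho(a)<\lambda(a)$ such that the resonances of $F_a$ of modulus greater than $\rho(a)$ are, with multiplicity, those of $T$ in that region together with $\lambda(a)$. In particular, the spectral gap of $F_a$ is $1-\max\{\lambda(a),\rho_T\}$.*

*Proof.* The two expressions agree by (P2), and $\lambda(a)<1$ by (4). For $a>a'$ one has $X_a\ge X_{a'}+a-a'$. Hence $\ell_a\le\ell_{a'}-c(a-a')$, which gives the monotonicity.

Each fixed point of $T^n$ carries exactly one fixed point of $F_a^n$ on the attractor. At this point,
$$|\det(I-DF_a^n)|=|\det(I-DT^n)|\,(1-e^{S_n\ell_a}).$$
Moreover $S_n\ell_a\le-can$ by (3), and $|\det(I-DT^n)|^{-1}=e^{S_n\varphi}(1+O(\theta^n))$. Expand $(1-e^{S_n\ell_a})^{-1}$ to first order, as is usual for such determinants, and apply (P2). The inner sums in (5) for $F_a$ and for $T$ then differ by $\lambda^n+O((\eta\lambda)^n)$, with $\eta=\eta(a)<1$. Therefore
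$$d_{F_a}(z)=d_T(z)\,(1-\lambda z)\,e^{H(z)},$$
with $H$ holomorphic for $|z|<1/(\eta\lambda)$. ∎

Write $\lambda_c=\lim_{a\downarrow0}\lambda(a)$. This limit cannot be read off directly from (P1), because $X_0$ may be discontinuous. The next lemma overcomes the difficulty.

### 4.2. A regular subsolution at the crisis

The lemma is a nonlinear counterpart of (P5). The infimum in its proof is modelled on the Lax–Oleinik construction of sub-actions [15].

**Lemma 3.** *For $a\ge0$, $X_a$ is $K$-Lipschitz on unstable pairs. At $a=0$ there is a subsolution $Z:\Omega\to J$ with $|Z(\omega)-Z(\omega')|\le2Kd(\omega,\omega')$ whenever $\omega_0=\omega_0'$.*

*Proof.* For an unstable pair, compare the two orbits started from $x_+$ at time $-n$. By (H2),
$$|X_a^{(n)}(\omega)-X_a^{(n)}(\omega')|\le\sum_{j\ge1}\theta_1^{-(j-1)}\Lambda\theta^jd(\omega,\omega')\le Kd(\omega,\omega').$$
Letting $n\to\infty$ proves the first claim. Now define
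$$Z(\omega)=\inf\{X_0(\omega')+Kd(\omega,\omega'):\ (\omega,\omega')\text{ a stable pair}\}.$$
Then $\inf X_0\le Z\le X_0$, so $Z$ is $J$-valued.

Take a competitor $\omega'$ whose value $x=X_0(\omega')+Kd$ is at most $X_0(\omega)$, where $d=d(\omega,\omega')$. Then $x\in J$, and
$$f(\omega,x)\ge f(\omega',X_0(\omega'))+(\theta_1K-\Lambda)d=X_0(T\omega')+Kd(T\omega,T\omega')\ge Z(T\omega).$$
Passing to the infimum shows that $Z$ is a subsolution.

On stable pairs, $Z$ is $K$-Lipschitz by the triangle inequality. Let $(\omega,\tilde\omega)$ be an unstable pair and $\omega'$ a competitor for $\omega$. Join the past of $\omega'$ to the future of $\tilde\omega$. The resulting sequence $\tilde\omega'$ is a competitor for $\tilde\omega$, and $d(\tilde\omega,\tilde\omega')=d(\omega,\omega')$. Also $(\omega',\tilde\omega')$ is an unstable pair at distance $d(\omega,\tilde\omega)$. The first claim then gives $Z(\tilde\omega)\le Z(\omega)+Kd(\omega,\tilde\omega)$.

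Two sequences with the same symbol at $0$ are linked by one pair of each kind, which gives the bound $2K$. ∎

### 4.3. Averaging of the pressure

**Lemma 4.** *Let $p,q$ be continuous on $\Omega$, with positive $\nu$-means $\bar p,\bar q$. Consider a sequence of systems over the same $T$, with potentials $\ell$ and slow resonances $\lambda$, and a sequence $\delta\downarrow0$. Suppose that there are continuous functions $w$ with $-o(1)\le w\le C$ such that, uniformly,*
$$w\circ T=w+\delta\,(p-qw^2+o(1)),\qquad\ell=-2\delta\,(qw+o(1))+\text{a continuous coboundary}.$$
*Then $1-\lambda\sim2\delta\sqrt{\bar p\bar q}$.*

*Proof.* Let $m^*$ attain the maximum in (P1) for $\psi=\ell$. Then
$$\int\ell\,d\nu\le\log\lambda=\int\ell\,dm^*-I(m^*)\le\int\ell\,dm^*. \tag{6}$$
Both integrals are $O(\delta)$. Hence $I(m^*)\to0$, and so $m^*\to\nu$.

Let $m$ stand for either $\nu$ or $m^*$. Take a weak limit of the images of $m$ under $\omega\mapsto(\omega,w(\omega))$. Since $w\circ T-w\to0$ uniformly, the limit is invariant under $T\times\mathrm{id}$. Its first marginal $\nu$ is ergodic, so it is a product $\nu\times\zeta$, with $\zeta$ supported in $[0,C]$.

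For a polynomial $G$, one has $\int(G(w\circ T)-G(w))\,dm=0$. Dividing by $\delta$ and passing to the limit gives
$$\int G'(w)(\bar p-\bar qw^2)\,d\zeta=0.$$
The choice $G'=\bar p-\bar qw^2$ shows that $\zeta$ is the point mass at $\sqrt{\bar p/\bar q}$. Both integrals in (6) are therefore $-2\delta(\sqrt{\bar p\bar q}+o(1))$. ∎

The upper bound on $w$ will come from a simple observation. If $y$ is continuous and $y\circ T\le y-cy^2+C\delta^2$, then
$$\max y=O(\delta)\ \text{ or }\ \max y\le0. \tag{7}$$
Indeed, at a point where $y\circ T$ is maximal one has $cy^2\le C\delta^2$, and hence $y\circ T\le C'\delta$.

## 5. Results

### 5.1. The three regimes of slowing down

Call a Lipschitz invariant graph $Z:\Omega\to J$ *neutral* if $b=\log f'(\cdot,Z)$ satisfies $\int b\,d\nu=0$.

**Theorem 2.** *Under (H1)–(H3), the following are equivalent:*

- $\lambda_c=1$;
- *$X_0=Y_0$ $\nu$-almost everywhere;*
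- *there is a neutral graph $Z$ at $a=0$.*

*The neutral graph is then unique. Let $\sigma^2$ be the variance of $b$ defined in (P4). Exactly one of the following holds as $a\downarrow0$.*

**(a) Saturation.** *There is no neutral graph. Then all resonances of $F_a$ other than $1$, stable or unstable, stay in the disc of radius $\max\{\lambda_c,\rho_T\}<1$.*

**(b) Square-root law.** *There is a neutral graph and $\sigma^2=0$, so that $b=u\circ T-u$. Then*
$$1-\lambda(a)\sim2\sqrt{\alpha\beta a},\qquad\alpha=\int e^{-u}d\nu,\qquad\beta=-\frac12\int e^{u}\,\frac{f''}{f'}(\cdot,Z)\,d\nu.$$

**(c) Logarithmic law.** *There is a neutral graph and $\sigma^2>0$. Then*
$$1-\lambda(a)\sim\frac{\pi^2\sigma^2}{2\log^2a}.$$

*Proof.* **Step 1: without a neutral graph, $\lambda_c<1$.** Take the Lipschitz subsolution $Z$ of Lemma 3, with slack $r$. By (3), every invariant $m$ satisfies $\int\ell_a\,dm=-\int V\,dm$.

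Suppose first that $r\not\equiv0$. Then $\int r\,d\nu>0$, and
$$\log\lambda(a)\le\max_m\Big\{-c\int r\,dm-I(m)\Big\}<0. \tag{8}$$
The maximum is negative because the function in braces is upper semicontinuous and negative everywhere. It does not depend on $a$.

Suppose next that $r\equiv0$. Then $Z$ is invariant, so $\int b\,d\nu\ne0$. For any Lipschitz invariant graph at $0$, (3) gives
$$|\ell_a-b|\le CD\le C'V. \tag{9}$$
It follows that $|\int b\,dm|\le C\int V\,dm$. Hence (8) holds with $|\int b\,dm|$ in place of $\int r\,dm$. In both cases $\lambda_c<1$, and Theorem 1 gives (a).

**Step 2: a neutral graph implies $X_0=Y_0=Z$ almost everywhere.** Let $\Delta$ be $X_0-Z$ or $Z-Y_0$. The set $\{\Delta>0\}$ is invariant, so it has measure $0$ or $1$.

Suppose that it has measure $1$. Then $\log\Delta\circ T-\log\Delta$ is the logarithm of a secant slope of $f$, and so is bounded. By Birkhoff's theorem and recurrence, its integral vanishes. Strict concavity makes it less than $b$ in the first case and greater than $b$ in the second. This contradicts $\int b\,d\nu=0$. Uniqueness of $Z$ follows because $\nu$ has full support.

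**Step 3: $X_0=Y_0$ almost everywhere implies $\lambda_c=1$.** The function $\Delta=X_a-Y_a\ge a$ satisfies $\Delta\circ T\le e^{\ell_a}\Delta+C\Delta^2$. Therefore
$$\log\lambda(a)\ge\int\ell_a\,d\nu\ge-C\int(X_a-Y_a)\,d\nu,$$
and the right side tends to $0$ by Lemma 1. Steps 1–3 prove the equivalence.

In the remaining steps $Z$ is the neutral graph and $D=X_a-Z$. Strict concavity gives
$$D\circ T\le e^bD-cD^2+a. \tag{10}$$

**Step 4: case (b).** Put $y=e^{-u}D$ and $\delta=\sqrt a$. By (10) and (7), $0<y\le C\delta$. Let $p=e^{-u\circ T}$ and $q=-\frac12e^uf''(\cdot,Z)/f'(\cdot,Z)$. Taylor's formula gives
$$y\circ T=y+ap-qy^2+O(y^3),\qquad\ell_a=b-2qy+O(y^2).$$
Lemma 4 applies with $w=y/\delta$, $\bar p=\alpha$ and $\bar q=\beta$.

**Step 5: case (c), upper bound on $\lambda$.** Put $L=\log(1/a)$. The sums $S_kb$ will be compared with a Brownian motion confined to an interval of length $L$, using blocks in the manner of Mogul'skii [16].

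Recall that, for $\rho>0$ and a nonempty open interval $U\subset(-\rho,\rho)$, the probabilities
$$\mathbb P\Big(\sup_{s\le t}|\sigma W_s|<\rho,\ \sigma W_t\in U\Big)\quad\text{and}\quad\mathbb P\Big(\sup_{s,s'\le t}\sigma(W_s-W_{s'})\le2\rho\Big) \tag{11}$$
both equal $\exp(-\pi^2\sigma^2t/(8\rho^2)+o(t))$ as $t\to\infty$. The first follows from the Dirichlet heat kernel of the interval. For the second see [17].

Fix $\eta\in(0,1/10)$ and $t>0$, and let $n=\lfloor tL^2\rfloor$. By (3) and (9),
$$|\log D\circ T-\log D-b|\le CV.$$
Also $-L\le\log D\le C$. The range $R_n=\max_{0\le j,k\le n}(S_kb-S_jb)$ therefore satisfies
$$R_n\le L+C+CS_nV.$$

Let $E$ be the union of the cylinders on $[0,n-1]$ that meet $\{R_n\le(1+\eta)L\}$. For large $L$, bounded distortion gives $E\subset\{R_n\le(1+2\eta)L\}$, and the last display gives
$$e^{-S_nV}\le\mathbf 1_E+e^{-c\eta L}.$$
The right side depends only on the coordinates in $[0,n-1]$. By (3), $\lambda=\lim_N(\int e^{-S_NV}d\nu)^{1/N}$. Cutting $[0,N)$ into blocks of length $n$ and using (P3) yields
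$$\lambda^n\le C\big(\nu\{R_n\le(1+2\eta)L\}+e^{-c\eta L}\big).$$

Let $L\to\infty$ using (P4), and then $t\to\infty$ using (11). The constant $C$ drops out, leaving
$$\limsup_{a\downarrow0}L^2\log\lambda(a)\le-\frac{\pi^2\sigma^2}{2(1+2\eta)^2}. \tag{12}$$

**Step 6: case (c), lower bound on $\lambda$.** Let $H=(\frac12-\eta)L$ and $G_N=\{|S_kb|\le H\text{ for all }k\le N\}$. Write $D_k=D\circ T^k$. Multiply (10) at time $k$ by $e^{-S_{k+1}b}$ and sum over $k<N$. On $G_N$ this gives
$$ce^{-H}\sum_{k<N}D_k^2\le|J|+Nae^H.$$
Since $ae^{2H}=a^{2\eta}$, the Cauchy–Schwarz inequality gives $\sum_{k<N}D_k\le CNa^\eta+o(N)$ as $N\to\infty$, uniformly on $G_N$. By (9), $S_N\ell_a\ge-CNa^\eta-o(N)$ there. Thus
$$\log\lambda(a)\ge-Ca^\eta+\limsup_{N\to\infty}\frac1N\log\nu(G_N). \tag{13}$$

To bound $\nu(G_N)$, choose $k_0$ with $C\vartheta^{k_0}\le\frac12$ in (P3), and put $n'=n+k_0$. Let $E^\pm$ be the union of the cylinders on $[0,n-1]$ that meet
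$$\Big\{\max_{k\le n}|S_kb|<(\tfrac12-3\eta)L,\quad\pm S_nb\in(\tfrac13\eta L,\tfrac23\eta L)\Big\}.$$
For large $L$, every point of $E^\pm$ satisfies
$$\max_{k\le n'}|S_kb|\le(\tfrac12-2\eta)L,\qquad\pm S_{n'}b\in(\tfrac14\eta L,\tfrac34\eta L).$$

By bounded distortion, the coordinates in $[0,jn'-k_0-1]$ determine an estimate of $S_{jn'}b$ whose error is bounded independently of $j$ and $L$. Require $T^{jn'}\omega\in E^-$ if this estimate is nonnegative, and $T^{jn'}\omega\in E^+$ otherwise. By induction, these requirements keep $|S_{jn'}b|\le\eta L$ at the ends of the blocks, and $|S_kb|\le H$ in between. By (P3),
$$\nu(G_{jn'})\ge\big(\tfrac12\min\nu(E^\pm)\big)^j.$$

Insert this into (13). Let $L\to\infty$, noting that $L^2a^\eta\to0$, and then let $t\to\infty$. By (P4) and (11),
$$\liminf_{a\downarrow0}L^2\log\lambda(a)\ge-\frac{\pi^2\sigma^2}{8(\frac12-3\eta)^2}.$$
Letting $\eta\to0$ here and in (12) proves (c). ∎

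**Remark 1.** Pressure functions have been used for driven concave maps by Keller [18], in the study of stability indices. The picture of a confined walk in $\log D$ is familiar from on-off intermittency with additive noise [19]. For related products of independent random matrices, the Lyapunov exponent is known to vanish like the *first* inverse power of the logarithm [20, 21]. The resonance in (c) vanishes on a different scale.

### 5.2. The gap left by a weak forcing

Case (a) is the generic one (see the appendix), but it is compatible with a very pronounced slowing down. In this subsection $a_c$ is not normalised to $0$. Let
$$f(\omega,x)=f_0(x)+\varepsilon g(\omega),\qquad f_0(x)=x-\kappa x^2+O(x^3),\qquad\kappa>0.$$
Here $f_0$ satisfies (H1) and (H2) on an interval $J$ with $0$ in its interior, and $g$ is smooth and not cohomologous to a constant. Put $\bar g=\int g\,d\nu$. By (P5), $\bar g>g_{\min}$.

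**Theorem 3.** *As $\varepsilon\downarrow0$, the crisis occurs at $a_c=-\varepsilon g_{\min}+O(\varepsilon^2)$. As $(\varepsilon,a)\to(0,0)$ with $a>a_c$, however small $a-a_c$ may be,*
$$1-\lambda(a)\sim2\sqrt{\kappa\,(a+\varepsilon\bar g)}.$$
*In particular, the gap at the crisis satisfies*
$$1-\lambda_c\sim2\sqrt{\kappa\,\varepsilon\,(\bar g-g_{\min})}.$$

*Proof.* Take $v$ from (P5) for $g$. The slack of $\varepsilon v$ is at least $a+\varepsilon g_{\min}-C\varepsilon^2$. Hence (H3) holds for small $\varepsilon$, with a fixed small $a_+>0$, and
$$a_c\le-\varepsilon g_{\min}+C\varepsilon^2.$$

Let $Z$ be the subsolution at $a_c$ given by Lemma 3. Here $K=O(\varepsilon)$, so $Z$ varies by $O(\varepsilon)$ on each one-symbol cylinder. Moreover $Z\circ T\le Z+C\varepsilon$, because $f_0(x)\le x-cx^2$ on $J$. Any such cylinder leads to any other in a bounded number of steps. The total oscillation of $Z$ is therefore $O(\varepsilon)$.

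Integrating the subsolution inequality against a measure $m_0$ that minimises $\int g\,dm$ gives
$$c\int Z^2dm_0\le a_c+\varepsilon g_{\min}\le C\varepsilon^2.$$
This proves the formula for $a_c$, and shows that $a_c\ge-\varepsilon g_{\min}$ and $\sup|Z|=O(\varepsilon)$.

Put $\delta^2=a+\varepsilon\bar g$. Then $\delta^2\ge\varepsilon(\bar g-g_{\min})$, so $\varepsilon=O(\delta^2)$. We have $X_a\ge Z\ge-C\delta^2$, and $X_a\le C\delta$ by (7). Thus $w=X_a/\delta$ satisfies
$$w\circ T=w+\delta\Big(1+\frac{\varepsilon}{\delta^2}(g-\bar g)-\kappa w^2+O(\delta)\Big),\qquad\ell_a=-2\kappa\delta w+O(\delta^2).$$
Along any subsequence on which $\varepsilon/\delta^2$ converges, Lemma 4 applies with $\bar p=1$ and $\bar q=\kappa$. This proves the asymptotic formula. Letting $a\downarrow a_c$ at fixed $\varepsilon$ gives the last statement. ∎

### 5.3. Slowing down of the decay of correlations

It remains to decide whether $\lambda(a)$ is stable or unstable. The deciding property is the dichotomy between Lipschitz and rough invariant graphs, which is known in regularity theory [22].

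**Theorem 4.** *There is $\lambda_*\in(\rho_T,1)$, depending only on $T$ and $\theta$, with the following property. Suppose that $\lambda(a)>\lambda_*$. Then $\lambda(a)$ is an unstable resonance if and only if $X_a$ is not Lipschitz on $M$. In that case there are $A\in C^\infty(M)$ and constants $c,C>0$, depending on $a$, such that*
$$c\,\lambda(a)^n\le C_{A,x}(n)\le C\,\lambda(a)^n\qquad\text{for all }n\ge0. \tag{14}$$

*Proof.* Fix $a$ and drop it from the notation. Constants may now depend on $a$. The threshold $\lambda_*\ge\max\{\theta,\vartheta\}$ will be increased finitely many times, independently of $f$ and $a$.

If $X$ is Lipschitz, smooth observables restrict on the attractor to Lipschitz functions on $M$. Their correlations decay at an exponential rate determined by $T$ alone. For $\lambda_*$ above this rate, $\lambda$ is stable.

Assume from now on that $X$ is not Lipschitz on $M$. For $A\in L^1(\nu)$, let $\Gamma_n(A)$ be the $\nu$-covariance of $A$ and $X\circ T^n$. For smooth $A$ this is $C_{A,x}(n)$.

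**Step 1: a cone estimate.** For a stable pair, put $\Delta_n=X(T^n\omega)-X(T^n\omega')$ and $d_n=\theta^nd(\omega,\omega')$. If $\Delta_n\ge0$, concavity gives $\Delta_{n+1}\ge e^{\ell(T^n\omega)}\Delta_n-\Lambda d_n$. By the choice of $K$ and induction,
$$\Delta_0>Kd_0\quad\Longrightarrow\quad\Delta_n-Kd_n\ge(\Delta_0-Kd_0)\,e^{S_n\ell(\omega)}. \tag{15}$$
Since $e^\ell\ge\theta_1>\theta$, the ratio $\Delta_n/d_n$ is then unbounded. So if $X$ is Lipschitz on stable pairs at all, it is $K$-Lipschitz on them.

The estimate (15) and the first claim of Lemma 3 hold in the same way on $M$, along local stable and unstable manifolds, with a constant $K_M$. By the local product structure, $X$ is not uniformly Lipschitz along local stable manifolds. So there are $\xi,\xi'$ on one such manifold with $X(\xi)-X(\xi')>K_M\,d^s(\xi,\xi')$, where $d^s$ is the distance in the leaf.

By continuity, $\xi$ may be taken to have a dense forward orbit. At some time both iterates then lie in the same Markov rectangle, where they have codings that form a stable pair. The differences $X(T^n\xi)-X(T^n\xi')$ are at least $c\theta_1^n$. Hence $X$ is not Lipschitz on stable pairs of $\Omega$.

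**Step 2: an observable with slow decay.** Choose a stable pair with $\Delta_0>Kd_0$. By continuity of $X$ and mixing of $\Omega$, the remote past of $\omega'$ may be changed to agree with that of $\omega$.

For large $k$, let $Q$ be the cylinder of $\omega$ on $[-k,k]$. Let $s$ be the map on $Q$ that replaces this word by the corresponding word of $\omega'$. Every $(\xi,s\xi)$ with $\xi\in Q$ is a stable pair, and it satisfies $\Delta_0-Kd_0\ge c>0$.

By the Gibbs property, $s_*(\nu|_Q)$ has a density $\Psi$ with respect to $\nu$. On $sQ$ it is given by
$$\Psi(\xi)=\exp\sum_{i\in\mathbb Z}\big(\varphi(T^is^{-1}\xi)-\varphi(T^i\xi)\big).$$
The function $A_0=\mathbf 1_Q-\Psi$ has mean zero, and it is Hölder on $\Omega$ with an exponent $\gamma$ independent of $f$. By (15) and (P2),
$$\Gamma_n(A_0)=\int_Q(X\circ T^n-X\circ T^n\circ s)\,d\nu\ge c\int_Qe^{S_n\ell}d\nu\ge c\lambda^n. \tag{16}$$

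**Step 3: an upper bound.** Let $\omega'$ and $\omega''$ agree with $\omega$ on all coordinates $\ge-j$. At each time $i$, concavity bounds the relevant secant slope by the larger of $e^{\ell(T^i\omega')}$ and $e^{\ell(T^i\omega'')}$. Iterating from time $-j$ and using bounded distortion gives
$$|X(\omega')-X(\omega'')|\le C\sum_{i=0}^j\theta^{j-i}e^{S_i\ell(T^{-i}\omega)}. \tag{17}$$
By (P2), and since $\lambda>\theta$, the right side has integral at most $C\lambda^j$.

Let $\tau_j\omega$ be obtained by replacing the coordinates below $-j$ with a past that depends only on $\omega_{-j}$. For $n\ge1$ write
$$X=X\circ\tau_0+\sum_{j=0}^{n-2}(X\circ\tau_{j+1}-X\circ\tau_j)+(X-X\circ\tau_{n-1}).$$
Let $\mathcal F_j$ be the $\sigma$-algebra generated by the coordinates $\le j$. Compose each term with $T^n$ and condition on $\mathcal F_0$.

- The first term differs from its mean by $O(\vartheta^n)$, by (P3).
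- The $j$th term of the sum depends only on coordinates $\ge n-j-1$. By (P3) and (17), it differs from its mean by $O(\vartheta^{n-j}\lambda^j)$.
- The last term is bounded by (17). By bounded distortion, this bound is comparable to a function of the coordinates $\ge1$. Its mean and its conditional mean are thus $O(\lambda^n)$.

Since $\lambda>\vartheta$, summation gives
$$\Big\|\mathbb E[X\circ T^n\mid\mathcal F_0]-\int X\,d\nu\Big\|_\infty\le C\lambda^n.$$
Decompose $A$ into $\mathbb E[A|\mathcal F_0]$ and its martingale differences along $(\mathcal F_j)$. Apply the last bound, shifted by $j$, to the differences with $j\le n$, and use the boundedness of $X$ for the others. This yields
$$|\Gamma_n(A)|\le C\lambda^n\|A\|_*,\qquad\|A\|_*=\|A\|_1+\sum_{j\ge0}\lambda^{-j}\|A-\mathbb E[A|\mathcal F_j]\|_1. \tag{18}$$

**Step 4: smoothing.** Take $\lambda_*\ge\theta^\gamma$. Then $A_0$ is a $\|\cdot\|_*$-limit of functions of finitely many coordinates. It remains to approximate the indicator of a cylinder $Q'$ by smooth functions on $M$.

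The boundary of the Markov partition is the union of two closed nowhere dense sets, one forward invariant and one backward invariant [10]. A point within $h$ of either set avoids a fixed open set during $c\log(1/h)$ forward or backward steps. By (P3), such points have measure $O(h^{\gamma'})$, for some $\gamma'>0$ determined by $T$ and the partition. The same bound holds near the boundary of $\pi Q'$, which lies in finitely many iterates of these sets.

Mollifying $\mathbf 1_{\pi Q'}$ at scale $h$ therefore gives a smooth $A_h$ with Lipschitz constant $O(1/h)$. The difference $B_h=A_h-\mathbf 1_{Q'}$ satisfies $\|B_h\|_1=O(h^{\gamma'})$, and
$$\|B_h-\mathbb E[B_h|\mathcal F_j]\|_1\le C\min\{h^{\gamma'},\theta^j/h\}\le C\theta^{j\gamma'/(1+\gamma')}.$$
Take $\lambda_*\ge\theta^{\gamma'/(1+\gamma')}$. Dominated convergence then gives $\|B_h\|_*\to0$.

There is thus a smooth $A$ arbitrarily close to $A_0$ in $\|\cdot\|_*$. Now (16) and (18) give (14). The generating series has positive coefficients and radius of convergence $1/\lambda$, so $1/\lambda$ is a pole. ∎

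**Corollary.** *The slow resonance is unstable, and (14) holds, in each of the following situations:*

1. *in case (c) of Theorem 2, for all small $a>0$;*
2. *in the setting of Theorem 3, for all small $\varepsilon>0$ and all small $a>a_c$.*

*Proof.* In both situations $\lambda(a)>\lambda_*$. If $X_a$ is Lipschitz on $M$, then by Lemma 3 and (15) it is $K$-Lipschitz on both kinds of pairs.

(1) Suppose that this happens along a sequence $a\to0$. Then $X_0$ is continuous on $\Omega$, so $X_0=Z$ everywhere and $\ell_a\to b$ pointwise. All periodic sums of $\ell_a$ are negative. But $b$ has a positive periodic sum, since $\sigma^2>0$. This is a contradiction.

(2) Here $K=O(\varepsilon)$. As $M$ is connected, a Lipschitz $X_a$ would have oscillation $O(\varepsilon)$. Integrating the invariance equation against $\nu$ and $m_0$, and using $|X_a|\le C\delta$, would give
$$\varepsilon(\bar g-g_{\min})=\int(X_a-f_0(X_a))\,d(\nu-m_0)=O(\delta\varepsilon).$$
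This is impossible for small $\delta$. ∎

**Example.** Let $T$ be the toral automorphism $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, with coordinates $(\xi_1,\xi_2)$. On $J=[-\frac14,\frac14]$ let
$$f(\xi,x)=e^{\varepsilon\cos2\pi\xi_1}\,\frac{x}{1+x},\qquad0<\varepsilon\le\tfrac1{10},$$
and extend $f$ smoothly, with $f'>0$, outside $J$.

Conditions (H1)–(H3) hold with $\theta=(3-\sqrt5)/2$, $\theta_1=\frac12$ and $a_+=\frac1{50}$. The graph $Z=0$ is neutral at $a=0$, so $a_c=0$ by Lemma A below. The functions $b\circ T^n$ are orthogonal, so $\sigma^2=\varepsilon^2/2$. The leading nontrivial resonance is therefore unstable for small $a$, and
$$1-\lambda(a)\sim\frac{\pi^2\varepsilon^2}{4\log^2a}.$$
Replacing $T$ by a product of copies of itself gives the same conclusion in arbitrarily high dimension.

## 6. Summary and Discussion

For the systems (1), the approach to the crisis always moves a true resonance towards 1. Theorem 2 lists every way in which this motion can end, with sharp constants whenever the gap closes.

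The mechanism proposed in [3] is confirmed in this class. A resonance close to 1 appears in stationary correlations exactly when the fluctuations make the attractor rough. The corollary gives systems in which an unstable resonance comes arbitrarily close to the unit circle, and others in which it converges to 1. For the product system $f=f_0(x)$, the graph is constant and the same resonance is stable.

The expectation that some resonance reaches the circle at the crisis is, however, false for an open and dense set of these models. Contact between the attractor and the edge state is enough to destroy the attractor. Closing the gap requires them to merge almost everywhere. This strengthens, for hyperbolic forcing, the conclusions of [7, 8] from Lyapunov exponents to the whole resonance spectrum.

The consequence for early warning is quantitative. The formula of Theorem 3 makes $(1-\lambda)^2$ asymptotically linear in $a$, with its zero at $-\varepsilon\bar g$. The attractor is already lost at $-\varepsilon g_{\min}+O(\varepsilon^2)$. A forecast based on this line therefore places the crisis too late, by $\varepsilon(\bar g-g_{\min})$ to leading order. Transients just beyond such a crisis can be extremely long [23], so a finite simulation may also place it too late.

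The scope of the results is limited in three ways. The slow variable is scalar, the forcing is uniformly hyperbolic, and $x$ does not act back on $\omega$. PlaSim satisfies neither the first nor the third restriction, and it is not known to satisfy the second. The relaxation times reported in [3] grow markedly but remain finite, which is compatible with case (a) without establishing it. Whether the three regimes persist under two-way coupling is left open.

## Appendix A. Robustness of the saturation regime

**Lemma A.** *Let $Z$ be a neutral graph at a parameter $a_0$. There is $\omega_*\in\Omega$, with countable orbit closure, over which no warm orbit exists for any $a<a_0$. In particular $a_0=a_c$.*

*Proof.* If $b$ is a coboundary, take $\omega_*$ periodic. Otherwise take $\omega_*$ backward asymptotic to a periodic orbit with negative $b$-sum, and forward asymptotic to one with positive $b$-sum.

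For $n\in\mathbb Z$, define $B_n$ by $B_0=0$ and $B_{n+1}-B_n=b(T^n\omega_*)$. Suppose that $(x_n)$ is a warm orbit over $\omega_*$ at some $a<a_0$, and put $U_n=e^{-B_n}(x_n-Z(T^n\omega_*))$. Concavity gives
$$U_{n+1}\le U_n-(a_0-a)e^{-B_{n+1}}.$$
In the first case $B_n$ is bounded, so $U_n$ is bounded and also tends to $-\infty$. In the second case $B_n\to+\infty$ as $n\to\pm\infty$, so the strictly decreasing sequence $U_n$ tends to $0$ in both directions. Both are impossible. ∎

**Proposition A.** *Fix $T$, $J$ and $a_+$. Among the functions $f$ satisfying (H1)–(H3), case (a) holds on a set that is open in the $C^2$ topology on $M\times J$ and dense in the $C^\infty$ topology.*

*Proof.* Let $f_k\to f$ in $C^2$, where each $f_k$ has a neutral graph at its crisis. By Step 2 of Theorem 2, this graph equals the subsolution of Lemma 3. The graphs are therefore equi-Lipschitz, and the crisis parameters are bounded. A subsequence converges to a neutral graph of $f$ at some parameter, which is the crisis by Lemma A. The complement of case (a) is thus closed.

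For density, let $f$ have a neutral graph $Z$ at $a=0$, and take $\omega_*$ from Lemma A. Choose a smooth $g\ge0$ on $M$ that vanishes on the orbit of $\pi\omega_*$ but not identically. For small $\varepsilon>0$, the function $f+\varepsilon g$ satisfies (H1)–(H3). It has $Z$ as a subsolution at $a=0$, with slack $\varepsilon g$.

The fibre maps over the orbit of $\omega_*$ are unchanged, so the crisis is still at $0$. Inequality (8) holds for any Lipschitz subsolution with nonzero slack, and it gives $\lambda_c<1$. ∎
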